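\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\rk}{rk}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\renewcommand{\theta}{\vartheta}
\renewcommand{\tilde}[1]{\widetilde{#1}}

\title[Rigidity of coisotropic submanifolds with arbitrary singularities]{Rigidity of coisotropic submanifolds of contact manifolds\\ with arbitrary singularities}
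\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact coisotropic submanifold of a contact manifold is known to be rigid along paths which carry along its characteristic foliation, provided it is Legendrian or transverse to the contact distribution.
We prove this for every compact coisotropic submanifold, whatever its singularities, and we replace paths with $C^1$-neighborhoods.
For regular integral coisotropic submanifolds, a bound on the volume of the leaves is enough, and rigidity among all coisotropic submanifolds holds exactly when the leaves have vanishing first Betti number.
Two examples show that the hypotheses on the foliations cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

In symplectic geometry the deformations of a coisotropic submanifold can be obstructed~\cite{Zambon}, in contrast with those of a Lagrangian one.
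The obstructions disappear when the characteristic foliation is kept fixed up to diffeomorphism.
This was shown by Ruan~\cite{Ruan} for \emph{integral} coisotropic submanifolds, whose characteristic foliation is a fibration, and by Geudens~\cite{Geudens} in general.

In contact geometry the same restriction leads to rigidity.
Tortorella~\cite{Tortorella} proved that a smooth deformation of a compact integral coisotropic submanifold, which maps leaves to leaves, is induced for small times by a contact isotopy.
Geudens and Tortorella~\cite{GT} extended this to all compact \emph{regular} coisotropic submanifolds, i.e.~those transverse to the contact distribution.
They deduced rigidity along arbitrary coisotropic paths when the foliation is Hausdorff and its generic leaf has vanishing first Betti number.

These rigidity theorems have three limitations.
They exclude singular characteristic foliations, they concern paths rather than neighborhoods, and they need the foliations to be identified smoothly in the parameter.
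The first one is already serious for hypersurfaces, which are always coisotropic, but are never regular if they are compact with non-zero Euler characteristic.
Singularities have been treated for surfaces in $3$-manifolds by Giroux~\cite{Giroux}, and for $(n+1)$-dimensional coisotropic submanifolds of $(2n+1)$-manifolds by Huang~\cite{Huang1,Huang2} and Niederkr\"uger~\cite{Niederkruger}.
In those cases the foliation is the kernel of the induced $1$-form, which is no longer true in higher dimension.

In this note we remove the first two limitations.
For \emph{every} compact coisotropic submanifold $S$, a smooth deformation is induced by a contact isotopy, over its whole interval of definition, iff it carries along the characteristic foliation (Theorem~\ref{thm:paths}).
Moreover every coisotropic embedding which preserves the foliation and is $C^1$-close to the inclusion has image contact isotopic to $S$ (Theorem~\ref{thm:C1}).
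Here $C^1$ cannot be lowered to any H\"older exponent less than $1$.

The third limitation cannot simply be removed.
We construct a smooth path of mutually contactomorphic coisotropic submanifolds which leaves its contact isotopy class at once (Proposition~\ref{prop:liouville}), and a smooth path of integral coisotropic submanifolds along which the leaf space changes topology (Proposition~\ref{prop:thurston}).
In the integral case, and more generally in the Hausdorff case, we find the exact substitute: a path of regular coisotropic submanifolds is induced by a contact isotopy iff the volume of the leaves stays locally bounded (Theorem~\ref{thm:volume}).
Finally we prove a $C^2$-neighborhood version of this fact, and we show that the Betti number condition of~\cite{GT} is necessary and sufficient for $C^2$-local rigidity (Theorem~\ref{thm:betti}).

Our method is that of Gray and Moser.
For hyperplane distributions with a fixed characteristic foliation it goes back to Montgomery and Zhitomirskii~\cite{MZ}, see also~\cite{JZ}.
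The new ingredient is Lemma~\ref{lem:key}, which allows the $1$-forms to vanish.
It also shows that two forms with the same characteristic foliation can be joined by a straight segment, with no preliminary rescaling, although the foliation then moves along the segment.
This is what avoids a loss of derivatives.

\subsection{Organization of the paper}
Section~\ref{sec:forms} deals with line bundle valued $1$-forms of constant rank and proves a relative version of Gray stability.
Section~\ref{sec:coisotropic} contains the first example and the two main theorems.
Section~\ref{sec:integral} contains the second example and the results on integral coisotropic submanifolds.

\section{A homogeneous approach to singular precontact geometry}
\label{sec:forms}

All objects are smooth, submanifolds have no boundary, and $I$ is an interval containing $0$.
An isotopy starts at the identity, and has compact support as $t$ ranges in any compact subinterval of $I$.
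We work with homogeneous forms, which are equivalent to the Atiyah forms used in~\cite{Vitagliano,Tortorella}.

\subsection{The rank of a line bundle valued $1$-form}
Let $L\to N$ be a line bundle.
The complement $\tilde N$ of the zero section in $L^\ast$ is a principal $\bbR^\times$-bundle, with Euler vector field $\calE$.
A form on $\tilde N$ is \emph{homogeneous} if the action of each $r\in\bbR^\times$ multiplies it by $r$.
Sections of $L$ identify with homogeneous functions.
Similarly an $L$-valued $1$-form $\beta$ on $N$ gives a homogeneous $1$-form $\tilde\beta$, and we set $\varpi_\beta:=d\tilde\beta$, so that $\iota_\calE\tilde\beta=0$ and $\iota_\calE\varpi_\beta=\tilde\beta$.
In a local frame of $L$, $\beta$ is an ordinary $1$-form $b$, and
\begin{equation}
\label{eq:power}
\tilde\beta=rb,\qquad \varpi_\beta^{k+1}=(k+1)r^k\,dr\wedge b\wedge(db)^k+r^{k+1}(db)^{k+1}.
\end{equation}
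The \emph{rank} of $\beta$ at $x\in N$ is the rank of $\varpi_\beta$ at any point over $x$.
From $\varpi_\beta=dr\wedge b+r\,db$ we get
\begin{equation}
\label{eq:rank}
\rk_x\beta=2+\rk_x(db|_{\ker b})\quad\text{if }\beta_x\neq0,\qquad \rk_x\beta=\rk_x(db)\quad\text{if }\beta_x=0.
\end{equation}
In particular $\beta$ is a contact form iff $\varpi_\beta$ is symplectic.
Since $(db)^{k+1}=d(b\wedge(db)^k)$, Equation~\eqref{eq:power} shows that $\beta$ has rank at most $2k$ everywhere iff $b\wedge(db)^k=0$ in all local frames.
It is enough to check this identity on a dense subset.

Assume that $\beta$ has constant rank $2k$.
If $k=0$, then $\beta=0$.
If $k\geq1$, then the \emph{regular locus} $\{\beta\neq0\}$ is open and dense.
There the kernel of $db|_{\ker b}$ is an involutive distribution of codimension $2k-1$, whose integral foliation is the \emph{characteristic foliation} of $\beta$.
Vector fields tangent to it preserve $\ker\beta$.
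Hence, if $p\colon U\to T$ is the projection of a small foliated chart onto a transversal, then
\begin{equation}
\label{eq:basic}
b=g\,p^\ast a,\qquad \dim T=2k-1,
\end{equation}
where $g$ is a nowhere zero function, and the contact form $a$ is the restriction of $b$ to $T$.

Two forms of constant rank $2k$ are said to \emph{have the same characteristic foliation} if their foliations agree on the intersection of their regular loci.
By density, this is an equivalence relation.
No condition is imposed at the zeros of the forms.

\subsection{Families of forms with the same characteristic foliation}
A smooth family $\beta_t$, $t\in I$, of $L$-valued $1$-forms on $N$ can be seen as a single $1$-form $\bbeta$ on $N\times I$, with $\bbeta(\partial_t)=0$.

\begin{lemma}
\label{lem:key}
The form $\bbeta$ has rank at most $2k$ in each of the following cases:
\begin{enumerate}
\item all the $\beta_t$ have constant rank $2k$ and the same characteristic foliation,
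\item $\beta_t=(1-t)\beta_0+t\beta_1$, where $\beta_0$ and $\beta_1$ have constant rank $2k$ and the same characteristic foliation.
\end{enumerate}
\end{lemma}

\begin{proof}
We can assume $k\geq1$.
Let $\mathbf b$ represent $\bbeta$ in a local frame.
We check that $\mathbf b\wedge(d\mathbf b)^k=0$ on a dense set.

(1) Near a point $(x,t_0)$ with $\beta_{t_0}(x)\neq0$, Equation~\eqref{eq:basic} gives $b_t=g_t\,p^\ast a_t$, with $p$ independent of $t$ and $g_t,a_t$ smooth in $t$.
So $\mathbf b$ is a multiple of a form pulled back from $T\times I$.
The latter has dimension $2k$, hence the $(2k+1)$-form $\mathbf b\wedge(d\mathbf b)^k$ vanishes.

(2) Near a point where $\beta_0$ and $\beta_1$ are both non-zero, we have $b_i=g_i\,p^\ast a_i$ for $i=0,1$.
So $\mathbf b$ is the pull-back of the form $A:=u_0a_0+u_1a_1$ on $T\times\bbR^2$ along the map
\[
(x,t)\longmapsto\big(p(x),\,(1-t)g_0(x),\,tg_1(x)\big).
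\]
The vector field $R:=u_0\partial_{u_0}+u_1\partial_{u_1}$ satisfies $\iota_RA=0$ and $\iota_RdA=A$.
Therefore $\iota_R(A\wedge(dA)^k)=0$.
Since $A\wedge(dA)^k$ has top degree and $R$ is non-zero on a dense set, we get $A\wedge(dA)^k=0$.
\end{proof}

\subsection{A relative version of Gray stability}
Let $\theta_t$, $t\in I$, be a smooth family of $L$-valued contact forms on $M$, and set $\varpi_t:=\varpi_{\theta_t}$.
Let $H_t$ be a smooth family of homogeneous functions on $\tilde M$.
Assume that, locally uniformly in $t$, we have $\partial_t\theta_t=0$ and $H_t=0$ outside a compact subset of $M$.
The equation
\begin{equation}
\label{eq:gray}
\iota_{X_t}\varpi_t=-\partial_t\tilde\theta_t-dH_t
\end{equation}
defines an $\bbR^\times$-invariant vector field $X_t$ on $\tilde M$.
Contracting with $\calE$ gives $\tilde\theta_t(X_t)=H_t$, and so $\calL_{X_t}\tilde\theta_t+\partial_t\tilde\theta_t=0$.
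Hence the projection of $X_t$ to $M$ generates an isotopy $\chi_t$ which maps $\ker\theta_0$ to $\ker\theta_t$.
We call $\chi_t$ the \emph{Gray isotopy} of $(\theta_t,H_t)$.

\begin{proposition}
\label{prop:gray}
Let $\theta_t$ be as above, let $S\subset M$ be a compact submanifold, and set $\beta_t:=\theta_t|_{TS}$.
Assume that each $\beta_t$ has rank at least $2k$, and that $\bbeta$ has rank at most $2k$, at all points.
Then there is a family $H_t$, supported in any prescribed neighborhood of $S$, such that the Gray isotopy of $(\theta_t,H_t)$ preserves $S$.
\end{proposition}

\begin{proof}
On $\tilde S\times I$ we have $\varpi_{\bbeta}=\varpi_{\beta_t}+dt\wedge\partial_t\tilde\beta_t$.
This form restricts to $\varpi_{\beta_t}$ on the slices, so both $\varpi_{\bbeta}$ and $\varpi_{\beta_t}$ have constant rank $2k$.
Thus $\ker\varpi_{\bbeta}$ is an $\bbR^\times$-invariant vector bundle, whose rank exceeds that of $\ker\varpi_{\beta_t}$ by one.
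Its vectors tangent to a slice lie in $\ker\varpi_{\beta_t}$, so $dt$ is non-zero on each of its fibers.
By a partition of unity on $S\times I$, it has an invariant section $\partial_t+V_t$, with $V_t$ a vector field on $\tilde S$.
In particular
\[
\iota_{V_t}\varpi_{\beta_t}+\partial_t\tilde\beta_t=0.
\]
This means that the homogeneous section $\eta_t:=-\iota_{V_t}\varpi_t-\partial_t\tilde\theta_t$ of $T^\ast\tilde M|_{\tilde S}$ annihilates $T\tilde S$.
So $\eta_t$ is an $L$-valued section of the conormal bundle of $S$.
Choose a tubular neighborhood of $S$, and identify $L$ there with the pull-back of $L|_S$.
Then $\eta_t$ becomes a fiberwise linear section of $L$.
Multiplying it by a cut-off function equal to $1$ near $S$, we obtain $H_t$ with $dH_t=\eta_t$ along $\tilde S$.
By~\eqref{eq:gray}, $X_t=V_t$ along $\tilde S$, so that $X_t$ is tangent to $\tilde S$.
\end{proof}

\section{Coisotropic submanifolds and their characteristic foliations}
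\label{sec:coisotropic}

Let $(M,C)$ be a contact manifold of dimension $2n+1$, not necessarily compact or coorientable.
Let $\theta\colon TM\to L:=TM/C$ be the projection, and set $\varpi:=\varpi_\theta$.
A submanifold $S$ of dimension $n+k$ is \emph{coisotropic} if $C_x\cap T_xS$ is a coisotropic subspace of $C_x$, wrt the curvature form, for all $x\in S$.
We do not assume that this subspace has constant dimension.

On an $m$-dimensional subspace of $C_x$ the curvature form has rank at least $2m-2n$, with equality iff the subspace is coisotropic.
So~\eqref{eq:rank} gives the following.

\begin{lemma}
\label{lem:coisotropic}
For any submanifold $S$ of dimension $n+k$, the form $\theta_S:=\theta|_{TS}$ has rank at least $2k$ everywhere.
It has constant rank $2k$ iff $S$ is coisotropic.
\end{lemma}

Let $S$ be coisotropic.
It is Legendrian if $k=0$, and it is \emph{regular} if $\theta_S$ is nowhere zero.
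For $k\geq1$ its characteristic foliation is that of $\theta_S$.
We call an embedding $\varphi\colon S\to M$ \emph{foliated} if its image is coisotropic, and $\varphi^\ast\theta$ and $\theta_S$ have the same characteristic foliation.
The restriction to $S$ of any contactomorphism is foliated.

A \emph{smooth coisotropic deformation} of $S$ is a smooth family of embeddings $\varphi_t\colon S\to M$, with $t$ in an open interval $I$, such that $\varphi_0$ is the inclusion and each $S_t:=\varphi_t(S)$ is coisotropic.
It is \emph{induced} by a contact isotopy $\psi_t$ if $S_t=\psi_t(S)$ for all $t\in I$.

\subsection{An example of non-trivial deformation with diffeomorphic foliations}
\label{subsec:liouville}
Both our examples come from the following construction.
Let $Q$ be a compact manifold, and let $M=\bbS(T^\ast Q)$ be its cosphere bundle, with the canonical contact structure.
A nowhere zero vector field $W$ on $Q$ determines the hypersurface
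\[
S_W:=\{[\xi]\in M:\xi(W)=0\}.
\]
It is coisotropic, and it is regular because it submerses onto $Q$.
The Hamiltonian vector field of $\xi\mapsto\xi(W)$ is the cotangent lift of $W$, so the characteristic leaves of $S_W$ are the orbits of this lift.
A smooth family of such vector fields gives a smooth coisotropic deformation.

Take $Q=\bbT^3=(\bbR/2\pi\bbZ)^3$, with coordinates $(x,y,z)$, and fix a Liouville number $\lambda$.
Choose $m_j=(p_j,q_j)\in\bbZ^2$, $j\geq1$, such that $|m_1|\geq2$, $|m_{j+1}|>2|m_j|$, and $\varepsilon_j:=p_j+\lambda q_j$ satisfies $0<|\varepsilon_j|\leq|m_j|^{-j}$.
Let $\zeta$ be a compactly supported function on $\bbR$, equal to $1$ near $0$.
Set $\phi_j:=p_jx+q_jy$ and
\[
f_t:=\sum_{j}\big(2\zeta(jt)-1\big)\,j\varepsilon_j(\cos\phi_j+\cos2\phi_j),\qquad W_t:=\partial_x+\lambda\partial_y+f_t\partial_z.
\]
The series converges with all its derivatives in $(t,x,y)$.
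So $S_t:=S_{W_t}$ is a smooth coisotropic deformation of $S_0$.

Fix $t\neq0$.
Then $f_t+f_0=(\partial_x+\lambda\partial_y)u$, where $u$ is the finite sum $\sum_j j\zeta(jt)(2\sin\phi_j+\sin2\phi_j)$.
Hence the diffeomorphism $(x,y,z)\mapsto(x,y,u-z)$ maps $W_0$ to $W_t$.
Its cotangent lift is a contactomorphism of $M$ mapping $S_0$ to $S_t$.

Suppose now that some contactomorphism homotopic to the identity maps $S_0$ to $S_t$.
It has a lift to $\bbR^3\times\bbS^2$ at bounded distance from the identity, and it maps leaves to leaves.
So the orbit of $W_0$ through $0\in\bbR^3$ stays at bounded distance from an orbit of $W_t$.
Both orbits are graphs of bounded slope over the $x$-axis.
Comparing their $z$-components, we find constants $c,c_0$ such that $G(x,y):=f_0(x,y)-f_t(x,y+c)$ satisfies $|\int_0^\tau G(\sigma,\lambda\sigma)d\sigma|\leq c_0$ for all $\tau$.
As the line $(\sigma,\lambda\sigma)$ is dense in $\bbT^2$, it follows that
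\[
\Big|\int_0^\tau G(x+\sigma,y+\lambda\sigma)\,d\sigma\Big|\leq2c_0\qquad\text{for all }x,y,\tau.
\]
Take the Fourier coefficient of this integral at $lm_j$, for $l=1,2$, and choose $\tau=\pi/(l\varepsilon_j)$.
We get $|\hat G(lm_j)|\leq c_0l|\varepsilon_j|$.
On the other hand, for large $j$,
\[
\hat G(lm_j)=\tfrac12 j\varepsilon_j(1+w_j^l),\qquad w_j:=e^{iq_jc}.
\]
Hence both $w_j$ and $w_j^2$ tend to $-1$, which is absurd.
We have proved the following.

\begin{proposition}
\label{prop:liouville}
In $\bbS(T^\ast\bbT^3)$ there is a smooth deformation $S_t$ by compact regular coisotropic submanifolds such that, for all $t\neq0$, $S_t$ is the image of $S_0$ under a contactomorphism, but it is not contact isotopic to $S_0$.
\end{proposition}

So the diffeomorphism type of the characteristic foliation is not enough for rigidity.
The identifications of the foliations have to be smooth in $t$, or close to the identity.
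We now show that either condition is sufficient.

\subsection{Rigidity of compact coisotropic submanifolds}
Fix a Riemannian metric on $M$ and a connection on $L$.
An isotopy $\Phi_t$ of $M$ lifts to $L$, and to an isotopy $\tilde\Phi_t$ of $\tilde M$, by parallel transport along the curves $t\mapsto\Phi_t(x)$.
In this way $\Phi_t^\ast\theta$ is an $L$-valued contact form, with associated symplectic form $\tilde\Phi_t^\ast\varpi$.

\begin{theorem}
\label{thm:paths}
Let $S$ be any compact coisotropic submanifold.
A smooth coisotropic deformation $\varphi_t$ of $S$ is induced by a contact isotopy iff there is an isotopy $\rho_t$ of $S$ such that all the $\varphi_t\circ\rho_t$ are foliated.
\end{theorem}

\begin{proof}
If $\psi_t$ induces $\varphi_t$, take $\rho_t:=\varphi_t^{-1}\circ\psi_t|_S$.
Conversely, extend $\varphi_t\circ\rho_t$ to an isotopy $\Phi_t$ of $M$, and set $\theta_t:=\Phi_t^\ast\theta$.
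The forms $\theta_t|_{TS}$ have constant rank $2k$ and the same characteristic foliation.
By Lemma~\ref{lem:key}(1) and Proposition~\ref{prop:gray}, there is an isotopy $\chi_t$ which preserves $S$ and maps $C$ to $\ker\theta_t$.
Then $\psi_t:=\Phi_t\circ\chi_t$ is a contact isotopy, and $\psi_t(S)=S_t$.
\end{proof}

For regular $S$ and small $t$ this is the main theorem of~\cite{GT}, and for integral $S$ it gives that of~\cite{Tortorella}.
In the next theorem no path is given.

\begin{theorem}
\label{thm:C1}
Let $S$ be any compact coisotropic submanifold, and let $U$ be a neighborhood of $S$.
For every foliated embedding $\varphi\colon S\to M$ sufficiently $C^1$-close to the inclusion, there is a contact isotopy $\psi_s$, $s\in[0,1]$, supported in $U$, such that $\psi_1(S)=\varphi(S)$.
\end{theorem}

\begin{proof}
Write $\varphi=\exp v$, with $v$ a $C^1$-small section of $TM|_S$.
Using a fixed tubular neighborhood and a fixed cut-off function, extend $v$ to a $C^1$-small vector field $w$, supported in a fixed compact set $Z\subset U$.
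Then $\Phi_s:=\exp(sw)$, $s\in[0,1]$, is an isotopy of $M$, and $\Phi_1|_S=\varphi$.

The value of $\tilde\Phi_s$ at a point $e$ over $x$ is a fixed smooth function of $e$ and $sw(x)$.
So $\tilde\Phi_s$ is $C^1$-close to the identity, and $\tilde\Phi_s^\ast\varpi$ is $C^0$-close to $\varpi$, on a fixed compact subset of $\tilde M$ projecting onto $Z$.
By homogeneity, $(1-t)\varpi+t\tilde\Phi_s^\ast\varpi$ is then non-degenerate on all of $\tilde M$.
In other words
\[
\theta_{s,t}:=(1-t)\theta+t\,\Phi_s^\ast\theta
\]
is a contact form for all $s,t\in[0,1]$, and it equals $\theta$ outside $Z$.

Consider $\beta_t:=\theta_{1,t}|_{TS}$.
Each $\beta_t$ has rank at least $2k$, by Lemma~\ref{lem:coisotropic} applied to $\theta_{1,t}$.
Since $\varphi$ is foliated, $\bbeta$ has rank at most $2k$, by Lemma~\ref{lem:key}(2).
So Proposition~\ref{prop:gray} provides $H_t$, supported in $U$, such that the Gray isotopy of $(\theta_{1,t},H_t)$ preserves $S$.

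For each $s$, let $t\mapsto\chi_{s,t}$ be the Gray isotopy of $(\theta_{s,t},sH_t)$, and set $\psi_s:=\Phi_s\circ\chi_{s,1}$.
Since $\chi_{s,1}$ maps $C$ to $\ker\Phi_s^\ast\theta$, each $\psi_s$ is a contactomorphism.
It depends smoothly on $s$ and is supported in $U$.
For $s=0$ the right hand side of~\eqref{eq:gray} vanishes, so $\psi_0$ is the identity.
Finally $\psi_1(S)=\Phi_1(S)=\varphi(S)$.
\end{proof}

\begin{remark}
The $C^1$-topology cannot be replaced with the $C^{0,\alpha}$-topology, for any $\alpha<1$.
Indeed every Legendrian embedding of a Legendrian knot in $\bbR^3$ is foliated.
Insert a stabilization in a Darboux chart where the knot is the $x$-axis, and shrink it by $(x,y,z)\mapsto(\varepsilon x,\varepsilon y,\varepsilon^2z)$.
This changes the Thurston--Bennequin invariant, but it moves the embedding only by $O(\varepsilon^{1-\alpha})$ in $C^{0,\alpha}$.
\end{remark}

Theorem~\ref{thm:C1} also has a global consequence.

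\begin{proposition}
Let $S$ be any compact coisotropic submanifold.
In the space of all foliated embeddings of $S$, with the $C^1$-topology, the equivalence classes under contact isotopy of the images are open.
Hence the moduli space is discrete and at most countable.
\end{proposition}

\begin{proof}
If $\varphi$ and $\varphi'$ are close foliated embeddings, then Theorem~\ref{thm:C1} applies to the submanifold $\varphi(S)$ and the embedding $\varphi'\circ\varphi^{-1}$.
Countability follows because the space of embeddings is second countable.
\end{proof}

\section{Integral coisotropic submanifolds and the volume of their leaves}
\label{sec:integral}

A regular coisotropic submanifold is \emph{integral} if its characteristic leaves are the fibers of a submersion.
It costs nothing to work with a larger class, which is described by the following classical result of Reeb and Epstein.

\begin{proposition}[\cite{Epstein}]
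\label{prop:epstein}
For a foliation with compact leaves on a Riemannian manifold, the following conditions are equivalent: the volume of the leaves is locally bounded; all holonomy groups are finite; the leaf space is Hausdorff.
If they hold, then every leaf has arbitrarily small saturated neighborhoods isomorphic to $(F\times D)/G$, foliated by the images of the sets $F\times\{b\}$.
Here $F$ is compact and connected, $D$ is an open ball, and the finite group $G$ acts freely on $F$, and orthogonally and effectively on $D$.
\end{proposition}

Such a foliation is called \emph{Hausdorff}.
On a connected manifold its leaves with trivial holonomy form a dense open set, and they are all diffeomorphic to $F$, the \emph{generic leaf}.
Compact integral coisotropic submanifolds have Hausdorff foliations.
Recall also that, in a compact manifold, a leaf of finite volume is compact, since it contains only finitely many plaques of a finite regular atlas.

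\subsection{An example of non-trivial deformation by integral coisotropic submanifolds}
We apply the construction of Section~\ref{subsec:liouville} to the vector fields in Thurston's counterexample to the periodic orbit conjecture (see~\cite{Sullivan}).
Let $\mathrm{Nil}$ be the quotient of the Heisenberg group $\bbR^3$ by its integer lattice, with the invariant frame $\partial_x$, $\partial_y+x\partial_z$, $\partial_z$.
On $Q:=\mathrm{Nil}\times\bbR/2\pi\bbZ$, with last coordinate $u$, set
\[
W_t:=\partial_z+t\cos u\,\partial_x+t\sin u\,(\partial_y+x\partial_z)-\tfrac12t^2\,\partial_u,\qquad t\in\bbR.
\]
The vector field $W_0=\partial_z$ generates a free circle action, with quotient $B_0=\bbT^3$.

Let $t\neq0$, and follow an orbit for time $4\pi/t^2$.
The angle $u$ makes exactly one turn, and the point $(x,y)$ runs once clockwise around a circle of radius $2/|t|$.
So $z$ increases by
\[
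\frac{4\pi}{t^2}+\oint x\,dy=\frac{4\pi}{t^2}-\pi\Big(\frac2t\Big)^2=0.
\]
Hence $W_t$ also generates a free circle action, with quotient $B_t\simeq\{u=0\}=\mathrm{Nil}$.

For every $t$ the cotangent lift of the action is free on $S_{W_t}$, with quotient $\bbS(T^\ast B_t)$.
So $S_{W_t}$ is integral.
The fundamental group of its leaf space is $\bbZ^3$ for $t=0$, and is non-abelian for $t\neq0$.
This leads to the next proposition.

\begin{proposition}
\label{prop:thurston}
There is a smooth deformation $S_t$ by compact integral coisotropic hypersurfaces, in a compact contact $7$-manifold, such that for all $t\neq0$ the leaf spaces of $S_t$ and $S_0$ are not homeomorphic.
In particular no contactomorphism maps $S_0$ to $S_t$.
\end{proposition}

Therefore the theorem of~\cite{Tortorella} does need its assumption that the deformation maps leaves to leaves.
In the example the length of the leaves diverges as $t\to0$.
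This turns out to be the only obstruction.

\subsection{Rigidity under a bound on the volume of the leaves}

\begin{theorem}
\label{thm:volume}
Let $S$ be a compact regular coisotropic submanifold with Hausdorff characteristic foliation, e.g.~an integral one.
A smooth deformation of $S$ by regular coisotropic submanifolds $S_t$ is induced by a contact isotopy iff the volume of the leaves of $S_t$ is bounded as $t$ ranges in any compact subinterval of $I$.
\end{theorem}

\begin{proof}
Necessity is clear.
Conversely, the characteristic foliations of the forms $\varphi_t^\ast\theta$ assemble into a foliation of $S\times I$, which is Hausdorff by Proposition~\ref{prop:epstein}.
In a local model $(F\times D)/G$, the function $t$ comes from a $G$-invariant function on $D$ without critical points.
Then $\nabla t/|\nabla t|^2$ is $G$-invariant, and it defines on the model a vector field $Y$ which preserves the foliation and satisfies $dt(Y)=1$.
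Patch these vector fields using a partition of unity constant on the leaves, obtained from radial bump functions on the balls $D$.
Both properties of $Y$ survive.
The resulting flow gives an isotopy $\rho_t$ of $S$ such that $\varphi_t\circ\rho_t$ is foliated, and Theorem~\ref{thm:paths} applies.
\end{proof}

To pass from paths to neighborhoods we need smooth conjugacies which are $C^1$-small.
The next lemma is a variant of the stability theorems in~\cite{LR,ER}.
We prove it in the form we need, using Thurston's argument~\cite{Thurston} and the center of mass of Grove and Karcher~\cite{GK}.

\begin{lemma}
\label{lem:conjugacy}
Let $\calF$ be a Hausdorff foliation, with generic leaf $F$, of a compact connected Riemannian manifold $S$, and let $K>0$.
Let $\calF'$ be a foliation with $T\calF'$ sufficiently $C^1$-close to $T\calF$.
Assume either that $b_1(F)=0$, or that all the leaves of $\calF'$ have volume at most $K$.
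Then there is a smooth diffeomorphism $\kappa$ of $S$ mapping $\calF'$ to $\calF$, which tends to the identity in $C^1$ as $T\calF'$ tends to $T\calF$ in $C^1$.
\end{lemma}

\begin{proof}
We write $o(1)$ for quantities which tend to zero uniformly as $T\calF'\to T\calF$ in $C^1$, and $D_r$ for the ball of radius $r$.
Choose finitely many local models $(F\times D_5)/G_i$ such that the sets $(F\times D_1)/G_i$ cover $S$.

\emph{Step 1: the holonomy is trivial.}
Fix $i$, and lift $\calF'$ to $F\times D_5$.
Any fixed path in $F$, and any fixed homotopy of paths, lifts to the leaves from all starting points in $D_3$.
The resulting holonomy maps are $o(1)$-close to the identity in $C^1$.
Fix a finite presentation of $\pi_1(F,y_0)$, with generators $\gamma_1,\dots,\gamma_m$, and let $h_1,\dots,h_m$ be their holonomies.
For $b\in D_2$ set $\delta(b):=\max_a|h_a(b)-b|$.
The maps $b\mapsto h_a^{\pm1}(b)-b$ are $o(1)$-Lipschitz.
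By induction on the length, the holonomy of any fixed word $w$ therefore satisfies
\begin{equation}
\label{eq:thurston}
h_w(b)-b=\sum_ae_a(w)\big(h_a(b)-b\big)+o(1)\,\delta(b),
\end{equation}
where $e_a(w)$ is the exponent sum of $\gamma_a$ in $w$.

If $b_1(F)=0$, then the exponent sums of the relators form a matrix of rank $m$.
The left hand side of~\eqref{eq:thurston} vanishes on relators.
So $\delta(b)\leq o(1)\delta(b)$, and $\delta(b)=0$.

Assume instead the volume bound.
The plaques of $\calF'$ through $\{y_0\}\times D_3$, lying over a fixed small ball around $y_0$, have volume at least some $c>0$ independent of $\calF'$.
Fix an integer $N>K|G_i|/c$, and suppose $\delta(b)=|h_a(b)-b|>0$.
By~\eqref{eq:thurston}, the points $h_a(b),\dots,h_a^N(b)$ are distinct.
So a lifted leaf contains $N$ disjoint such plaques, and its image in $S$ has volume at least $cN/|G_i|>K$.
Hence $\delta(b)=0$ in this case too.

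\emph{Step 2: local conjugacies.}
Take a finite good cover of $F$, with a fixed path from $y_0$ to each of its sets, and lift to the leaves.
By Step 1 the lifts agree on overlaps.
So the leaf through $(y_0,b)$, for $b\in D_2$, is the graph of a map $y\mapsto\Theta(y,b)$, where $\Theta$ is smooth and $o(1)$-close in $C^1$ to the projection $(y,b)\mapsto b$.
On $F\times D_{3/2}$ the inverse of $(y,b)\mapsto(y,\Theta(y,b))$ has the form $(y,b)\mapsto(y,f(y,b))$.
The map $f$ is locally constant along $\calF'$ and $o(1)$-close in $C^1$ to the projection.
The same holds for its equivariant average $f_i:=|G_i|^{-1}\sum_{g\in G_i}g^{-1}\circ f\circ g$.
Thus
\[
\kappa_i\colon(F\times D_{3/2})/G_i\to S,\qquad [y,b]\mapsto[y,f_i(y,b)],
\]
maps $T\calF'$ to $T\calF$, and is $o(1)$-close in $C^1$ to the inclusion.
Let $\zeta\geq0$ be equal to $1$ on $[0,1.1]$ and to $0$ on $[1.2,\infty)$.
Extend the functions $\zeta(|f_i|)$ by zero, and divide them by their sum.
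This gives a partition of unity $\mu_i$ on $S$, constant along $\calF'$ and bounded in $C^1$.
The support of $\mu_i$ lies in a fixed compact subset of the domain of $\kappa_i$.

\emph{Step 3: patching.}
Patching the Euclidean metrics of the models by a partition of unity constant along $\calF$, we get a transverse Riemannian metric invariant under the holonomy of $\calF$.
For $x\in S$, let $\Sigma_x$ be the exponential image of a small ball in $(T_x\calF)^\perp$, and let $p\colon U\to T$ be a foliated chart of $\calF$ around $x$, from a fixed finite atlas.
Define $p'(x)\in T$ as the unique solution $q$ near $p(x)$ of
\[
\sum_i\mu_i(x)\exp_q^{-1}\big(p(\kappa_i(x))\big)=0.
\]
Let $\kappa(x)$ be the point of $\Sigma_x$ such that $p(\kappa(x))=p'(x)$.
Changes of chart act on the transversals by isometries, so $\kappa$ is globally defined.
The functions $\mu_i$ and $p\circ\kappa_i$ are locally constant along $\calF'$, hence so is $p'$, and $\kappa$ maps $T\calF'$ into $T\calF$.
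By the implicit function theorem, $\kappa(x)$ is locally a fixed smooth function of $x$, $\kappa_i(x)$ and $\mu_i(x)$, which equals $x$ whenever all the $\kappa_i(x)$ equal $x$.
So $\kappa$ is $o(1)$-close to the identity in $C^1$, and in particular it is a diffeomorphism.
\end{proof}

\begin{theorem}
\label{thm:betti}
Let $S$ be a compact connected regular coisotropic submanifold with Hausdorff characteristic foliation, e.g.~an integral one, and let $F$ be its generic leaf.
\begin{enumerate}
\item For every $K>0$ there is a $C^2$-neighborhood of $S$ in which all coisotropic submanifolds with leaves of volume at most $K$ are contact isotopic to $S$.
\item If $b_1(F)=0$, then all coisotropic submanifolds in some $C^2$-neighborhood of $S$ are contact isotopic to $S$.
\item If $b_1(F)>0$, then there is a smooth coisotropic deformation $S_t$ of $S$ such that, for all $t\neq0$, no contactomorphism maps $S$ to $S_t$.
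\end{enumerate}
\end{theorem}

\begin{proof}
(1) and (2).
Let $\varphi$ be an embedding with coisotropic image, $C^2$-close to the inclusion.
Then $\varphi(S)$ is regular.
The characteristic distribution $T\calF'$ of $\varphi^\ast\theta$ is a smooth function of the $1$-jet of $\varphi$, so it is $C^1$-close to that of $S$.
In case (1) the leaves of $\calF'$ have volume at most $2K$.
With $\kappa$ given by Lemma~\ref{lem:conjugacy}, the embedding $\varphi\circ\kappa^{-1}$ is foliated and $C^1$-close to the inclusion.
So Theorem~\ref{thm:C1} applies.

(3) We adapt the deformation of foliations used in~\cite{dHF}.
Near a generic leaf, $S$ is a product $F\times D$, and $\ker\theta_S$ is the pull-back of a contact structure on $D$.
Shrinking $D$ and choosing a frame of $L$, we can assume that $\theta_S=dz-\sum_jy_jdx_j$ there.
Let $\nu$ be a closed non-exact $1$-form on $F$, and let $h$ be a compactly supported function on $D$, equal to $z$ near $0$.
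Extend $h\nu$ by zero to $S$, and then to a compactly supported $L$-valued $1$-form $\eta$ on $M$.
For small $t$, the form $\theta_t:=\theta+t\eta$ is contact.

Writing locally $\nu=du$, on $F\times D$ we have
\[
\theta_t|_{TS}=dz-\sum_jy_jdx_j+th\,du.
\]
This form is locally pulled back from $D\times\bbR$, which has dimension $2k$, so its rank is at most $2k$.
By Lemma~\ref{lem:coisotropic}, $S$ is coisotropic for $\theta_t$.
If $\chi_t$ is the Gray isotopy of $(\theta_t,0)$, then $S_t:=\chi_t^{-1}(S)$ is a smooth coisotropic deformation of $S$ in $(M,C)$, and its characteristic foliation is isomorphic to that of $\theta_t|_{TS}$.

Near $F\times\{0\}$ the latter form equals $e^{-tu}\big(d(e^{tu}z)-\sum_je^{tu}y_jdx_j\big)$.
So its leaves are locally the level sets of $(x,e^{tu}y,e^{tu}z)$.
Hence $F\times\{0\}$ is a leaf, and its holonomy along a loop $\gamma$ multiplies $z$ by $\exp(-t\int_\gamma\nu)$.
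For $t\neq0$ this holonomy group is infinite, whereas all the holonomy groups of $S$ are finite.
\end{proof}

\begin{remark}
The characteristic distribution depends on the tangent spaces of the submanifold, and this is why Theorem~\ref{thm:betti} uses one derivative more than Theorem~\ref{thm:C1}.
We do not know whether its parts (1) and (2) remain true in the $C^1$-topology.
\end{remark}

\end{document}
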